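\documentclass[12pt]{amsart}

\usepackage{times,amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\SL}{SL(2,\mathbb{R})}
\newcommand{\av}{\operatorname{Av}}

\begin{document}
\title[The degenerate part of the Kontsevich-Zorich spectrum]{A sharp bound for the degenerate part\\ of the Kontsevich-Zorich spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in genus $g$, an $\SL$-invariant subbundle of the Hodge bundle with totally degenerate Kontsevich-Zorich spectrum has rank at most $4g/3+2$. The integer form of this bound is attained in every genus $g\equiv 4 \pmod 6$, the first case being the example of Forni and Matheus. We also prove a sharp bound for non-orientable quadratic differentials.
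\end{abstract}
\maketitle

\section{Introduction}

In this note we determine how large a totally degenerate invariant piece of the Kontsevich-Zorich cocycle can be. Forni and Matheus \cite{FM} found a Teichm\"uller disk in genus $4$ for which such a piece carries three of the four non-negative Lyapunov exponents. We show that their example is the first member of an infinite family of extremal disks. The largest possible proportion is asymptotically $2/3$, whereas the upper bound known so far was $5/6$.

We begin with the definitions. Let $\mu$ be an ergodic $\SL$-invariant probability measure on a stratum of quadratic differentials of unit area, with at most simple poles. There are two cases.
\begin{itemize}
\item In the \emph{orientable} case, a point of the stratum is written $x=(X,\omega)$, with $\omega$ an abelian differential on a surface of genus $g$. We put $H_x=H^1(X,\R)$ and $h=g$.
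\item In the \emph{non-orientable} case, $x=(X,\omega)$ denotes the canonical double cover, normalized to area one. It has an involution $\iota$ with $\iota^*\omega=-\omega$. We let $H_x$ be the $\iota$-anti-invariant part of $H^1(X,\R)$, and $2h=\dim H_x$. The number $h$ is the \emph{effective genus}.
\end{itemize}
We always assume $h\geq2$. The group $\SL$ acts on the bundle $H$ by parallel transport. The action of $g_T=\mathrm{diag}(e^T,e^{-T})$ is the \emph{Kontsevich-Zorich cocycle}. Its Lyapunov exponents are $\pm\lambda_i$, where $1=\lambda_1\geq\dots\geq\lambda_h\geq0$.

\begin{definition}
An \emph{invariant subbundle} is a $\mu$-measurable $\SL$-invariant subbundle $W\subset H$. It is \emph{totally degenerate} if all the Lyapunov exponents of the cocycle on $W$ vanish.
\end{definition}

The basic example is the \emph{Forni subspace} of Avila, Eskin and M\"oller \cite{AEM}, the largest invariant subbundle on which the action preserves the Hodge norm. We write the rank of $W$ as $2u$; there is no need to assume that $u$ is an integer.

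Here is what is known in the orientable case. The value $u=g-1$ occurs in genus $3$ (Forni \cite{F06}) and in genus $4$ (Forni and Matheus \cite{FM}). By the work of M\"oller \cite{Mo}, Aulicino \cite{A1,A2} and Aulicino and Norton \cite{AN}, it occurs nowhere else. In genus $3$, Forni's example is the only one with a zero exponent \cite{ABN}. In large genus, square-tiled cyclic covers give examples with $u$ close to $2g/3$ \cite{FMZ11,EKZ11}. In the other direction, the best general bound we know of is
\begin{equation}\label{e.old}
u<(5g+1)/6 .
\end{equation}
It follows from the formula of Eskin, Kontsevich and Zorich \cite{EKZ14}, together with $\lambda_i\le1$. For Teichm\"uller curves, \eqref{e.old} corresponds to Xiao's bound for fibered surfaces \cite{Xi}, in the form given in \cite{CLZ}. A bound in terms of the Clifford index of the fibers is proved in \cite{GST}.

Our main result closes the gap between $2/3$ and $5/6$.

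\begin{theorem}\label{t.main}
In the orientable case, a totally degenerate invariant subbundle of rank $2u$ satisfies
$$u\leq\left\lfloor \frac{2g}{3}\right\rfloor+1 .$$
For every $g\equiv4\pmod 6$, equality holds for the Forni subspace of some closed $\SL$-orbit of genus $g$.
\end{theorem}

For $g=4$, the second assertion is the theorem of \cite{FM}. The first assertion improves on the bounds recalled above for every $g\geq10$. It has a consequence for individual disks, closed or not.

\begin{corollary}\label{c.disk}
Let $x=(X,\omega)$ be any translation surface of genus $g\ge2$. Let $U(x)\subset H^1(X,\C)$ be the space of classes which are of type $(1,0)$ at every point of the Teichm\"uller disk of $x$. Then $\dim_\C U(x)\leq\lfloor 2g/3\rfloor+1$.
\end{corollary}

In particular, this bounds the rank of the flat unitary summand of the Hodge bundle over a Teichm\"uller curve generated by an abelian differential. The non-orientable case is similar.

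\begin{theorem}\label{t.quad}
In the non-orientable case, a totally degenerate invariant subbundle of rank $2u$ satisfies $u\leq(2h+2)/3$. For every $h\equiv5\pmod6$, equality holds on some closed $\SL$-orbit of effective genus $h$.
\end{theorem}

Both upper bounds come from the following inequality, which applies to every invariant subbundle.

\begin{theorem}\label{t.sum}
In either case, let $W$ be an invariant subbundle of rank $2u\geq 0$, and put $p=\lfloor h-u\rfloor$. Let $\varepsilon\in[0,1]$ be the maximum of $0$ and the Lyapunov exponents of $W$. Then
\begin{equation}\label{e.sum}
\lambda_1+\dots+\lambda_h\leq\frac{p+1}{2}+\varepsilon\,\frac{2h-p-1}{2}.
\end{equation}
In particular, $\lambda_1+\dots+\lambda_h\leq(p+1)/2$ if $W$ is totally degenerate.
\end{theorem}

The closest earlier result is due to Yu and Zuo \cite{YZ}. They proved that $\lambda_1+\dots+\lambda_g\leq(g+1)/2$ for Teichm\"uller curves, which is the case $W=0$ for closed orbits. Their proof applies Clifford's theorem to the Harder-Narasimhan filtration of the Hodge bundle. We use instead the lemma on products of linear systems that underlies Clifford's theorem, and we show that the relevant products are orthogonal to $W$. The principle that Harder-Narasimhan filtrations respect products is familiar in algebraic geometry (see H.~Chen \cite{Ch}). For a general measure there is no algebraic curve at our disposal, and we replace Harder-Narasimhan slopes by numbers obtained from the Wiener-Masani factorization on large hyperbolic disks.

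The extremal surfaces are not new. They are among the cyclic covers studied in \cite{FMZ11,EKZ11}, and covers of this type also appear in \cite{CD}. Our contribution is the upper bounds, which show that these surfaces are extremal.

The note is arranged as follows. In \S2 we recall two formulas for the sum of the exponents, and we express the first in terms of frames of meromorphic functions. In \S3 we multiply these functions and prove all the upper bounds. The examples are treated in \S4.

\section{The Kontsevich-Zorich formula on a disk}

We replace the stratum by a finite cover on which $X$ has a level structure and the zeros of $\omega$ are numbered, and we replace $\mu$ by an ergodic lift. This changes no exponent. Let $\Sigma=\{P_1,\dots,P_n\}$ be the set of zeros of $\omega$, let $m_1,\dots,m_n$ be their orders, and let $dA$ be the area form of $\omega$.

For $t$ in the unit disk $\D$, the form $\omega_t=\omega+t\bar\omega$ is holomorphic for a unique complex structure $X_t$ on $X$. Its area form is $(1-|t|^2)\,dA$. Put
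$$x_t=\bigl(X_t,\ (1-|t|^2)^{-1/2}\omega_t\bigr).$$
If $t=e^{-2i\theta}\tanh T$ and $r_\theta$ is the rotation by $\theta$, then $x_t=r_{-\theta}\,g_T\,r_\theta\, x$. So $x\mapsto x_t$ preserves $\mu$ for each $t$. We write $\D_T=\{|t|<\tanh T\}$, and $\av_T$ for the average over the circle $\partial\D_T$. On this circle, $(1-|t|^2)^{1/2}=1/\cosh T$.

If $\omega=dz$ locally, then $z_t=z+t\bar z$ is a holomorphic coordinate on $X_t$. Near $P_j$, take $z=\zeta^{m_j+1}$, where $\zeta$ is a coordinate centered at $P_j$. Then
$$\zeta_t=\zeta\,(1+t\bar z/z)^{1/(m_j+1)}$$
is a holomorphic coordinate on $X_t$, with $\zeta_t^{m_j+1}=z_t$. The charts $(z_t,t)$ and $(\zeta_t,t)$ make $(X_t)_{t\in\D}$ a holomorphic family.

Following Forni \cite{F02}, we view holomorphic forms as meromorphic functions:
$$\M_t=\{\alpha/\omega_t:\ \alpha\text{ is a holomorphic $1$-form on }X_t,\ [\alpha]\in H_x\otimes\C\}.$$
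Thus $\M_t$ consists of the meromorphic functions on $X_t$ with polar divisor at most $\sum m_jP_j$, which are required to be $\iota$-invariant in the non-orientable case. These spaces form a holomorphic vector bundle of rank $h$ over $\D$, and the constant $1$ is a section. We use the norm of $L^2(X,dA)$, so that $\|1\|=1$ and
\begin{equation}\label{e.norm}
(1-|t|^2)\,\|\alpha/\omega_t\|^2=\frac i2\int_X\alpha\wedge\bar\alpha .
\end{equation}
A holomorphic section $F$ of this bundle is locally a holomorphic function of $(z_t,t)$ away from $\Sigma$. Therefore
\begin{equation}\label{e.point}
t\mapsto F(t)(P)\ \text{ is holomorphic for each fixed }P\in X\setminus\Sigma .
\end{equation}

Choose a holomorphic frame $f_1,\dots,f_h$ over $\D$. Put $\alpha_a=f_a\omega_t$ and $G(t)=\det\bigl(\frac i2\int\alpha_a\wedge\bar\alpha_b\bigr)$.

\begin{theorem}[Kontsevich \cite{K}, Forni \cite{F02}; see also \cite{FMZ14a,EKZ14}]\label{t.KZ}
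There is a continuous function $\Phi$ on the stratum, with $0\leq\Phi\leq h$, such that
$$-(1-|t|^2)^2\,\partial_t\partial_{\bar t}\log G(t)=\Phi(x_t),\qquad \int\Phi\,d\mu=\lambda_1+\dots+\lambda_h .$$
\end{theorem}

Define $J_T(x)=\frac12\bigl(\log G(0)-\av_T\log G\bigr)$, which does not depend on the frame. By Green's formula, $J_T(x)=\int\Phi(x_t)\,d\nu_T(t)$ for a positive measure $\nu_T$ on $\D_T$ which is independent of $x$. Applying Green's formula to $1-|t|^2$ in place of $G$ shows that $\nu_T$ has mass $\log\cosh T$. Hence
\begin{equation}\label{e.J}
0\leq J_T\leq h\log\cosh T,\qquad \int J_T\,d\mu=(\lambda_1+\dots+\lambda_h)\log\cosh T .
\end{equation}

We shall use the factorization theorem of Wiener and Masani \cite{WM} in its smooth form (see \cite[Theorem 8.1.1]{PS}). It says that if $\Gamma$ is a smooth positive definite Hermitian matrix function on a circle, then there is a matrix function $M$, holomorphic in the disk, continuous and invertible on the closed disk, with $M^*\Gamma M=I$ on the circle.

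\begin{lemma}\label{l.frame}
For every $x$ and every $T>0$ there is a frame $F_1,\dots,F_h$ of $(\M_t)$, holomorphic on $\D_T$ and continuous on its closure, which is orthonormal at each point of $\partial\D_T$ and orthogonal at $t=0$. It can be ordered so that the numbers $\sigma_i$ defined by $\|F_i(0)\|=e^{-\sigma_iT}$ satisfy
$$0=\sigma_1\leq\dots\leq\sigma_h\leq h,\qquad T\sum_{i=1}^h\sigma_i=h\log\cosh T-J_T(x).$$
\end{lemma}

\begin{proof}
Let $\Gamma(t)$ be the Gram matrix of $f_1,\dots,f_h$, and factor it on $\partial\D_T$. The frame $(F_i)=(f_i)M$ is orthonormal on that circle. After multiplying $M$ by a constant unitary matrix, we may assume that the $F_i(0)$ are orthogonal, with non-increasing norms. Since $\log|\det M|$ is harmonic,
$$2T\sum\sigma_i=\av_T\log\det\Gamma-\log\det\Gamma(0).$$
By \eqref{e.norm}, $\det\Gamma=(1-|t|^2)^{-h}G$. This gives the formula for $\sum\sigma_i$.

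By \eqref{e.point}, we have $|F_1(0)|^2\leq\av_T|F_1|^2$ at each point of $X\setminus\Sigma$. Integrating over $X$ gives $\sigma_1\geq0$. Next, write $1=\sum a_i(t)F_i(t)$. The $a_i$ are holomorphic and $\sum|a_i|^2=1$ on the circle, so $\sum|a_i(0)|^2\leq1$. Thus
$$1=\sum|a_i(0)|^2e^{-2\sigma_iT}\leq e^{-2\sigma_1T},$$
and $\sigma_1=0$. Finally, $\sigma_h\leq\sum\sigma_i\leq h$ by \eqref{e.J}.
\end{proof}

The second formula will provide a lower bound for the sum of the exponents. It applies to every $\mu$, because $\mu$ is affine \cite{EM} and regular \cite{AMY}.

\begin{theorem}[Eskin, Kontsevich and Zorich {\cite[Theorems 1 and 2]{EKZ14}}]\label{t.EKZ}
Let $c_{\rm area}\geq0$ be the Siegel-Veech constant of $\mu$. In the orientable case,
$$\sum_{i=1}^g\lambda_i=\frac1{12}\sum_j\frac{m_j(m_j+2)}{m_j+1}+\frac{\pi^2}3c_{\rm area}.$$
In the non-orientable case, if the quadratic differentials have singularities of orders $d_j\geq-1$, then
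$$\sum_{i=1}^h\lambda_i=\frac1{24}\sum_j\frac{d_j(d_j+4)}{d_j+2}+\frac14\sum_{d_j\ \rm odd}\frac1{d_j+2}+\frac{\pi^2}3c_{\rm area}.$$
\end{theorem}

\section{Products}

Fix $W$, $p$ and $\varepsilon$ as in Theorem \ref{t.sum}. For each $x$, let
$$K_x=\Bigl\{f\in\M_0:\ \int_X f\omega\wedge w=0\ \text{ for all }w\in W_x\Bigr\}.$$
The map $f\mapsto\mathrm{Re}\,[f\omega]$ embeds $K_x$ in the symplectic orthogonal of $W_x$ in $H_x$, which has real dimension $2h-2u$. Hence
\begin{equation}\label{e.K}
\dim_\C K_x\leq p .
\end{equation}
We will show that, in the limit $T\to\infty$, certain products of the functions of Lemma \ref{l.frame} lie in $K_x$. Such a product may a priori have poles that are too large, so we have to pair it with relative cohomology classes.

Identify $H^1(X,\Sigma;\R)$ with the compactly supported cohomology of $X\setminus\Sigma$, and define
$$\|c\|_x=\inf_\beta\ \sup_X|\beta| .$$
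Here $\beta$ ranges over the smooth closed forms with compact support in $X\setminus\Sigma$ that represent $c$, and $|\beta|$ is measured in the flat metric of $x$. This is a norm, because saddle connections span the relative homology. It is continuous in $x$, because nearby surfaces have the form $(X,\omega+\eta)$ with $\eta$ a small closed complex form supported away from $\Sigma$. It is invariant under rotations, and $g_T$ distorts it by a factor of at most $e^{|T|}$.

Let $\widetilde W_x$ be the preimage of $W_x$ under the surjection $H^1(X,\Sigma;\R)\to H^1(X,\R)$. Let $\ell(x)$ be the minimum of $1$ and half the length of the shortest saddle connection of $x$.

\begin{lemma}\label{l.growth}
There is a sequence $T_k\to\infty$ such that, for $\mu$-almost every $x$ and all non-zero $c\in\widetilde W_x$,
$$\lim_{k}\frac1{T_k}\av_{T_k}\log\ell(x_t)=0,\qquad \limsup_{k}\frac1{T_k}\av_{T_k}\log\|c\|_{x_t}\leq\varepsilon .$$
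\end{lemma}

\begin{proof}
The function $b_T(x)=T^{-1}\bigl(\log\ell(g_Tx)-\log\ell(x)\bigr)$ is bounded by $1$ in absolute value. It tends to $0$ in measure, since the law of $\ell\circ g_T$ does not depend on $T$. So $b_T\to0$ in $L^1(\mu)$.

Let $N_T(x)$ be the maximum of $1$ and the operator norm of $g_T:\widetilde W_x\to\widetilde W_{g_Tx}$. Then $1\leq N_T\leq e^T$. The cocycle on $\widetilde W$ is an extension of the cocycle on $W$ by the trivial cocycle on the kernel of $H^1(X,\Sigma;\R)\to H^1(X,\R)$. Its exponents are therefore those of $W$, together with $n-1$ zeros. (By Poincar\'e recurrence, the choice of norms does not affect the exponents.) The flow $g_T$ is ergodic for $\mu$, by the Mautner phenomenon. By Oseledets' theorem and dominated convergence, $T^{-1}\log N_T\to\varepsilon$ in $L^1(\mu)$.

Since $\mu$ is invariant under rotations, the averages over $\theta$ of $b_T(r_\theta x)$ and of $T^{-1}\log N_T(r_\theta x)$ also tend to $0$ and to $\varepsilon$ in $L^1(\mu)$. Choose $T_k$ so that both converge almost everywhere. For $t=e^{-2i\theta}\tanh T$ we have $\ell(x_t)=\ell(g_Tr_\theta x)$. For almost every $x$ and almost every $\theta$ we have $\widetilde W_{r_\theta x}=\widetilde W_x$, and hence $\|c\|_{x_t}\leq N_T(r_\theta x)\|c\|_x$. The lemma follows.
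\end{proof}

For $f,f'\in\M_t$, define the bilinear forms
\begin{align*}
R^{j,l}_t(f,f')&=\operatorname{Res}_{P_j}\bigl(\zeta_t^{\,l}ff'\omega_t\bigr), &&1\leq j\leq n,\ \ 0\leq l<m_j,\\
S^c_t(f,f')&=\int_Xff'\omega_t\wedge\beta, &&c\in\widetilde W_x ,
\end{align*}
where $\beta$ represents $c$ as above. The second form does not depend on $\beta$, because $ff'\omega_t$ is closed on $X\setminus\Sigma$.

\begin{lemma}\label{l.forms}
These forms have the following properties.
\begin{enumerate}
\item If they all vanish on a pair $f,f'\in\M_0$, then $ff'\in K_x$.
\item Their values on a pair of holomorphic sections are holomorphic in $t$.
\item If $f,f'\in\M_t$ have norm one, then
$$|R^{j,l}_t(f,f')|\leq\frac{(1-|t|^2)^{1/2}}{\ell(x_t)},\qquad |S^c_t(f,f')|\leq(1-|t|^2)^{1/2}\,\|c\|_{x_t}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $ff'\omega$ has a pole of order at most $m_j$ at $P_j$, and no other poles. The vanishing of the $R_0^{j,l}$ says that it is holomorphic. In the non-orientable case $ff'$ is $\iota$-invariant. So $ff'\in\M_0$ in both cases. Then $S^c_0(f,f')$ is the intersection pairing of $[ff'\omega]$ with the image of $c$ in $W_x$, and every element of $W_x$ is such an image.

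(2) Write the residue as an integral over a fixed small loop around $P_j$, and fix $\beta$. Both integrals are then taken over fixed compact subsets of $X\setminus\Sigma$. The integrands are holomorphic in $t$, by \eqref{e.point} and the formulas for $\omega_t$ and $\zeta_t$.

(3) By the Cauchy-Schwarz inequality, $\int|ff'|\,dA\leq1$. The area form of $x_t$ is $dA$, so
$$|\omega_t\wedge\beta|=(1-|t|^2)^{1/2}\,|\beta|\,dA,$$
where $|\beta|$ is measured in the metric of $x_t$. This gives the second estimate.

For the first, put $\rho=(1-|t|^2)^{1/2}\ell(x_t)\leq1$. In the metric $|\omega_t|$, the ball of radius $\rho$ around $P_j$ is an embedded cone. On it, the distance to $P_j$ is $|z_t|=|\zeta_t|^{m_j+1}$, so $|\zeta_t|\leq1$. Thus, for $0<r<\rho$,
$$2\pi\,|R_t^{j,l}(f,f')|\leq\int_{|z_t|=r}|ff'|\,|\omega_t| .$$
Integrating over $r\in(0,\rho)$ gives $2\pi\rho\,|R_t^{j,l}(f,f')|\leq1-|t|^2$.
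\end{proof}

The last ingredient is classical.

\begin{lemma}\label{l.hopf}
Let $V,V'$ be non-zero finite-dimensional spaces of meromorphic functions on a connected Riemann surface. Then the products $ff'$, with $f\in V$ and $f'\in V'$, span a space of dimension at least $\dim V+\dim V'-1$.
\end{lemma}

\begin{proof}
Fix a point. The orders at this point of the non-zero elements of a space of dimension $i$ form a set of exactly $i$ integers. Orders add under multiplication, and the sum of a set of $i$ integers and a set of $j$ integers has at least $i+j-1$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sum}]
If $\varepsilon=1$, the right side of \eqref{e.sum} is $h$ and there is nothing to prove. Assume $\varepsilon<1$, and let $x$ satisfy the conclusion of Lemma \ref{l.growth}. Let $F_i^k$ and $\sigma_i^k$ be given by Lemma \ref{l.frame} for $T=T_k$, and put $e_i^k=F_i^k(0)/\|F_i^k(0)\|$.

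Pass to a subsequence, depending on $x$, along which $J_{T_k}(x)/T_k$ tends to its upper limit $J(x)$, and along which $\sigma_i^k\to s_i$ and $e_i^k\to e_i$ for all $i$. Then $e_1,\dots,e_h$ is an orthonormal basis of $\M_0$, and
\begin{equation}\label{e.s}
0=s_1\leq\dots\leq s_h,\qquad J(x)=h-\sum s_i .
\end{equation}

We claim that
\begin{equation}\label{e.claim}
s_a+s_b<1-\varepsilon\quad\Longrightarrow\quad e_ae_b\in K_x .
\end{equation}
Let $B_t$ be one of the forms $R_t^{j,l}$, or one of the forms $S^c_t$ with $c\neq0$. The function $\psi_k(t)=B_t(F_a^k(t),F_b^k(t))$ is holomorphic on $\D_{T_k}$ and continuous on its closure. The sections $F^k_a$ and $F^k_b$ have norm one on the boundary circle. By subharmonicity, Lemma \ref{l.forms}(3) and Lemma \ref{l.growth},
$$\log|\psi_k(0)|\leq\av_{T_k}\log|\psi_k|\leq(-1+\varepsilon+o(1))\,T_k .$$
Dividing by the norms of $F_a^k(0)$ and $F_b^k(0)$, we obtain
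$$\log|B_0(e_a^k,e_b^k)|\leq(s_a+s_b-1+\varepsilon+o(1))\,T_k\longrightarrow-\infty .$$
Hence $B_0(e_a,e_b)=0$, and \eqref{e.claim} follows from Lemma \ref{l.forms}(1).

Suppose that $s_i+s_j<1-\varepsilon$. By \eqref{e.claim}, the space $K_x$ contains $e_ae_b$ for all $a\leq i$ and $b\leq j$. Lemma \ref{l.hopf} and \eqref{e.K} then give $i+j-1\leq p$. In other words,
\begin{equation}\label{e.pair}
i+j\geq p+2\quad\Longrightarrow\quad s_i+s_j\geq1-\varepsilon .
\end{equation}
Taking $i=j=1$ shows that $p\geq1$. Now apply \eqref{e.pair} with $j=p+2-i$ when $2\leq i\leq p$, and with $j=1$ when $i>p$. Summing over $i$, we get
$$\sum_{i=1}^hs_i\geq(1-\varepsilon)\Bigl(\frac{p-1}2+h-p\Bigr)=(1-\varepsilon)\,\frac{2h-p-1}2 .$$
By \eqref{e.s}, $J(x)$ is at most the right side of \eqref{e.sum}.

This holds for almost every $x$. The functions $J_{T_k}/T_k$ are bounded by $h$, so \eqref{e.J} and Fatou's lemma give
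$$\lambda_1+\dots+\lambda_h=\lim_k\int\frac{J_{T_k}}{T_k}\,d\mu\leq\int J\,d\mu .$$
This proves \eqref{e.sum}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{t.main} and \ref{t.quad}]
Let $W$ be totally degenerate. By Theorem \ref{t.sum}, $3p+3\geq6\sum\lambda_i$.

In the orientable case $\sum m_j=2g-2$, so Theorem \ref{t.EKZ} gives
\begin{equation}\label{e.stratum}
3p+3\geq g-1+\frac12\sum_j\frac{m_j}{m_j+1}>g-1 .
\end{equation}
Since $p$ is an integer, $3p\geq g-3$. Thus the integer $g-p$ is at most $2g/3+1$, and $u\leq g-p$.

In the non-orientable case, the Riemann-Hurwitz formula gives $4h=\sum d_j+2\,\#\{j:d_j\text{ odd}\}$. Substituting this into Theorem \ref{t.EKZ}, we find
$$3p+3\geq h+\frac12\sum_{d_j\ \rm odd}\frac1{d_j+2}+\frac12\sum_{d_j\ \rm even}\frac{d_j}{d_j+2}>h ,$$
where the last inequality holds because some $d_j$ is non-zero. Hence $3p\geq h-2$, and $u\leq h-p\leq(2h+2)/3$.
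\end{proof}

\begin{proof}[Proof of Corollary \ref{c.disk}]
We may assume that $x$ has area one. The space $U(x)$ is the intersection, over $A\in\SL$, of the parallel transports of the spaces $H^{1,0}(Ax)$. Each of these depends continuously on $x$. So $U$ is measurable and equivariant, and $\dim U$ is upper semicontinuous. In particular $\dim U\geq\dim U(x)$ on the orbit closure of $x$. By \cite{EMM}, this closure supports an ergodic $\SL$-invariant probability measure.

On $U$, the square of the Hodge norm is given by the intersection form, so it is preserved by parallel transport along orbits. Therefore $\mathrm{Re}\,U$ is an isometric, hence totally degenerate, invariant subbundle of rank $2\dim_\C U$. The upper bound of Theorem \ref{t.main} applies to it.
\end{proof}

\section{The examples}

Let $N\geq6$ be even, and let $Q$ be a cubic polynomial with distinct roots. Let $X$ be the compact Riemann surface defined by
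$$w^N=Q(z),\qquad\text{with}\qquad \omega=\frac{dz}{w^{N/2}},$$
where $\omega$ is rescaled to have area one. This is the cyclic cover $M_N(1,1,1,N-3)$ of \cite{FMZ11}. For $N=6$ it is the surface of \cite{FM}. We recall the computation of its eigenspaces.

The differential $\omega^2$ is the pull-back of a quadratic differential on the sphere with four simple poles, and the cover is branched only over these poles. Such differentials of a given area form a single closed $\SL$-orbit, and there are finitely many covers of a given degree. So the orbit of $x=(X,\omega)$ is closed, and it carries an ergodic invariant probability measure. All its points are cyclic covers of the same type, and the deck transformation $\tau(z,w)=(z,e^{2\pi i/N}w)$ is holomorphic on every $X_t$.

For $0<k<N$, let $V_k\subset H^1(X,\C)$ be the eigenspace of $\tau^*$ with eigenvalue $e^{-2\pi ik/N}$. These spaces do not depend on $t$, and they span $H^1(X,\C)$. A holomorphic form in $V_k$ can be written $R(z)\,dz/w^k$ with $R$ rational. Such a form is regular over $\C$ exactly when $R$ is a polynomial. It is regular over $\infty$ exactly when $\deg R+1<3k/N$. Hence, at every point of the disk,
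\begin{equation}\label{e.dim}
\dim V_k^{1,0}=
\begin{cases}
0,& 0<k\leq N/3,\\
1,& N/3<k\leq 2N/3,\\
2,& 2N/3<k<N .
\end{cases}
\end{equation}
Since $V_k^{0,1}$ is the complex conjugate of $V_{N-k}^{1,0}$, it follows that
\begin{equation}\label{e.pure}
V_k\subset U(x)\qquad\text{for }\ 2N/3\leq k<N .
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{t.main}]
Take $N=6m$ with $m\geq1$. By \eqref{e.dim}, the genus is $g=2m+2(2m-1)=6m-2$. By \eqref{e.pure},
$$\dim U(x)\geq1+2(2m-1)=4m-1=\lfloor2g/3\rfloor+1 .$$
The bundle $\mathrm{Re}\,U$ is invariant and isometric, so it is contained in the Forni subspace. By the upper bound already proved, the Forni subspace has rank exactly $2(4m-1)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t.quad}]
Take $N=12m-2$ with $m\geq1$, and let $\iota=\tau^{N/2}$. Since $N/2$ is odd, $\iota^*\omega=-\omega$. So $\omega^2$ descends to a non-orientable quadratic differential on $X/\iota$, whose canonical double cover is $(X,\omega)$. Here $H_x\otimes\C$ is the sum of the $V_k$ with $k$ odd.

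There are $2m-1$ odd integers in $(N/3,2N/3]$, and there are $2m$ in $(2N/3,N)$. By \eqref{e.dim} and \eqref{e.pure}, we have $h=6m-1$, and $U(x)\cap(H_x\otimes\C)$ has dimension at least $4m=(2h+2)/3$. Its real part is a totally degenerate invariant subbundle, so the upper bound is attained.
\end{proof}

For $N=6m$, the formulas of \cite{EKZ11} show that the positive exponents are $1$ and the numbers $j/m$, $0<j<m$, the latter each with multiplicity two. Their sum is $m$, while $p=2m-1$. So Theorem \ref{t.sum} is also an equality for these surfaces.

We end with two questions that this note leaves open. First, we do not know whether $u\leq(2g+1)/3$ always holds in the orientable case. By Theorem \ref{t.main} it holds when $g\equiv1\pmod3$, and by \eqref{e.stratum} it holds when $\sum m_j/(m_j+1)>4$. A proof for all $g$ would recover the non-existence of examples with $u=g-1$ in genera $5$ and $6$ \cite{Mo,AN}, which our bound does not. Second, zero exponents can also occur inside invariant subbundles which are not totally degenerate \cite{FMZ14b,Fi}. Theorem \ref{t.main} does not count them, and we do not know whether the total number of vanishing exponents among $\lambda_1,\dots,\lambda_g$ can exceed $2g/3+1$.

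\end{document}
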